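\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem*{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\M{{\bf M}}
\def\pa{\partial}
\def\uJ{\underline{J}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Li-Yau bound under integral curvature condition]{An elementary proof of the Li-Yau gradient bound under integral curvature condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Q. S. Zhang and M. Zhu proved a Li-Yau bound for positive solutions of the heat equation on a complete, possibly collapsed, manifold $\M^n$ on which the average of $|Ric^-|^p$ over unit balls is small for some $p>\frac n2$. We give a short and self-contained proof of their theorem, which also removes the additive term from the estimate. It uses no isoperimetric inequality, no heat kernel estimate, no Moser iteration and no cut-off function with bounded Laplacian. These are replaced by Hardy's inequality along geodesics and by integration by parts against Lipschitz cut-off functions.
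\end{abstract}
\maketitle

\section{Introduction}

The inequality of Li and Yau \cite{LY} controls the gradient of a positive solution $u$ of $\pa_tu=\Delta u$ on a complete Riemannian manifold $(\M^n,g)$ by its time derivative. For $Ric\ge0$ it reads
\begin{equation}\label{LY0}
\frac{|\nabla u|^2}{u^2}-\frac{\pa_tu}{u}\le\frac{n}{2t},
\end{equation}
and a version with a factor $\alpha<1$ in front of the gradient term holds under any constant lower bound on $Ric$. Integrating it along space-time paths gives the parabolic Harnack inequality, and from there two-sided bounds for the heat kernel.

Zhang and Zhu showed that the lower bound on $Ric$ can be replaced by an integral condition, first on compact noncollapsed manifolds \cite{ZZ1} and then in general \cite{ZZ2}. The condition in \cite{ZZ2} is the smallness of $k(p,1)$, where
\[
k(p,r)=\sup_{x\in\M}\,r^2\left(\oint_{B(x,r)}|Ric^-|^p\right)^{1/p},
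\]
$Ric^-$ is the negative part of the Ricci tensor and $\oint$ is the average. Their idea is to multiply $|\nabla u|^2/u^2$ by a function $J$ whose evolution cancels the curvature term. The construction of $J$ and the localization rest on a good deal of machinery. Besides the volume comparison of Petersen and Wei \cite{PW}, they use the local isoperimetric and Sobolev inequalities of Dai, Wei and Zhang \cite{DWZ}, the resulting Gaussian upper bound for the heat kernel (see \cite{Sa}), and the cut-off functions with bounded gradient and Laplacian from \cite{DWZ}.

Later, Rose \cite{Ro} and Carron \cite{Ca} obtained Li-Yau bounds on closed manifolds from a Kato condition on $Ric^-$ alone. Carron, Mondello and Tewodrose \cite{CMT} handled complete manifolds under such a condition by a time change. To apply these results here, one must still deduce the Kato condition from the smallness of $k(p,1)$, and this is what the Gaussian bound does in \cite{ZZ2}.

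In this paper we prove the theorem of \cite{ZZ2} directly, in the following form.

\begin{theorem}\label{main}
For every $p>\frac n2$ there are positive constants $\kappa_0$ and $C_*$, depending only on $n$ and $p$, with the following property. Let $(\M^n,g)$ be a complete Riemannian manifold with $k(p,1)\le\kappa$, where $0<\kappa\le\kappa_0$, and let $u$ be a positive solution of $(\Delta-\pa_t)u=0$ on $\M\times(0,\infty)$. Then for every $0<\alpha<1$,
\begin{equation}\label{LY}
\alpha\uJ\,\frac{|\nabla u|^2}{u^2}-\frac{\pa_tu}{u}\le\frac{n}{\alpha(2-\delta)\uJ}\,\frac1t
\qquad\text{on }\M\times(0,\infty),
\end{equation}
where $\delta=\frac{2(1-\alpha)^2}{n+(1-\alpha)^2}$, $a=5/\delta$ and
\[
\uJ=\uJ(t)=2^{-\frac1{a-1}}\exp\left\{-2C_*\kappa\left(1+[2C_*(a-1)\kappa]^{\frac n{2p-n}}\right)t\right\}.
\]
\end{theorem}

Theorem 1.1 of \cite{ZZ2} has the same hypotheses, with $\kappa=\kappa(n,p)$. It asserts \eqref{LY} on $B(O,\frac12)\times(0,\infty)$, for any $O\in\M$, with the additional positive term
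\[
\frac{C_*}{\alpha(2-\delta)\uJ}\left[\frac1{\alpha(2-\delta)\uJ(1-\alpha)}+1\right]
\]
on the right. It is therefore contained in Theorem \ref{main}. Both statements assume that $u$ solves the equation on all of $\M$. Our last step uses this assumption, whereas the argument of \cite{ZZ2} only involves $u$ on a unit ball.

The proof differs from the earlier one in two places. First, we obtain $J$ by an explicit formula from a sup bound for $h_\mu=(\mu-\Delta)^{-1}|Ric^-|$, and we prove that bound without the heat kernel. The point is that the exponent $2p$ exceeds the dimension. Bochner's formula puts the gradient of a bounded function with bounded Laplacian in $L^{2p}$, and Hardy's inequality along geodesics turns this into H\"older continuity in the mean. This applies to $h_\mu-h_{2\mu}$, because the curvature cancels from its Laplacian, and the bound follows at once. Second, we replace the localized maximum principle by a single $L^N$ estimate on a ball of radius $2N$, with $N\to\infty$.

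Several ingredients are borrowed, although we prove all of them below. The function $J$ and the computation in step 2 are due to Zhang and Zhu \cite{ZZ1,ZZ2}. Time-independent auxiliary functions of this kind appear in \cite{Ca,CMT}. The estimates \eqref{doubling} and \eqref{psi} and their proofs are those of Petersen and Wei \cite{PW}. Inequality \eqref{hardy} is the classical Hardy inequality with an error term; see \cite{MWZ} for Hardy inequalities under pointwise Ricci bounds. Lemma \ref{lem bochner} is an instance of the integral Bernstein method \cite{Lio}, together with the refined Kato inequality. Related $L^p$ gradient estimates are derived from \cite{DWZ} in \cite{MMPV}. The idea that volume growth can substitute for Laplacian comparison in a maximum principle comes from \cite{Ta,PRS}, and integral estimates for the Li-Yau quantity on compact manifolds are used in \cite{Zh}.

The form of \eqref{LY} at other scales, and its relation to \eqref{LY0}, are given in Remark \ref{rmk}.

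\section{Proof of the main theorem}

We may assume that $\M$ is connected. Throughout, $|B|$ is the volume of $B$, and $c$, $C$ are positive constants that depend only on $n$ and $p$. We put
\[
V=|Ric^-|,\qquad q=2p,\qquad \beta=1-\frac nq\in(0,1),\qquad
\|\varphi\|=\sup_{x\in\M}\left(\oint_{B(x,1)}|\varphi|^p\right)^{1/p}.
\]
Thus $V$ is continuous, $Ric\ge-Vg$ and $k(p,1)=\|V\|$. Only \eqref{growth} and Lemma \ref{lem potential} enter the proof of the theorem. Both are trivial when $n=1$, since then $V=0$, so we assume $n\ge2$ in the lemmas. The only facts taken for granted are Bochner's formula, the Riccati inequality in polar coordinates, and the basic existence and regularity theory for $\mu-\Delta$.

We start with two estimates that come from integrating along geodesics.

\begin{lemma}\label{lem radial}
{\rm(a)} If $w\in C^\infty(\M)$ and $|w|\le1$, then for all $x\in\M$ and $r>0$,
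\begin{equation}\label{hardy}
\int_{B(x,r)}\frac{|w(y)-w(x)|^q}{d(x,y)^q}\,dy\le C\int_{B(x,r)}\left(|\nabla w|^q+V^p\right).
\end{equation}
{\rm(b)} There is $\kappa_0=\kappa_0(n,p)\in(0,1]$ such that if $\|V\|\le\kappa_0$, then
\begin{equation}\label{doubling}
|B(x,r)|\le2\,(r/s)^n\,|B(x,s)|\qquad\text{for all }x\in\M,\ 0<s\le r\le1.
\end{equation}
\end{lemma}

\begin{proof}
Write the volume element in polar coordinates at $x$ as $A\,d\rho\,d\omega$, and let $'=\pa_\rho$ and $m=A'/A$. On each ray, up to the cut point, we have $m'+\frac{m^2}{n-1}\le V$, and $m=\frac{n-1}\rho+O(\rho)$ as $\rho\to0$. Let $\psi=(m-\frac{n-1}\rho)_+$. Fix a ray and a number $\ell$ smaller than its cut distance. If $\xi\ge0$ is a $C^1$ function on $(0,\ell]$ that tends to $0$ at $\rho=0$, then
\begin{equation}\label{ray}
0\le\xi(\ell)A(\ell)\le\int_0^\ell\left(\xi'+\frac{n-1}\rho\,\xi+\psi\xi\right)A\,d\rho .
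\end{equation}
We use three choices of $\xi$.

First let $\xi=\psi^{q-1}$, which is $C^1$ because $q>2$. Where $\psi>0$, the Riccati inequality becomes $\psi'\le V-\frac{\psi^2}{n-1}-\frac{2\psi}\rho$. As $2(q-1)\ge n-1$, the bracket in \eqref{ray} is at most $(q-1)V\psi^{q-2}-\frac{q-n}{n-1}\psi^q$. Young's inequality then gives
\begin{equation}\label{psi}
\int_0^\ell\psi^qA\,d\rho\le C\int_0^\ell V^pA\,d\rho .
\end{equation}

Next let $\xi=\rho\zeta^q$, where $\zeta=|w-w(x)|/\rho$ is bounded. Since $\rho\zeta\le2$, the bracket is at most $(q|\nabla w|+2\psi)\zeta^{q-1}-(q-n)\zeta^q$. By Young's inequality and \eqref{psi},
\[
\int_0^\ell\zeta^qA\,d\rho\le C\int_0^\ell\left(|\nabla w|^q+V^p\right)A\,d\rho .
\]
Let $\ell$ increase to the smaller of $r$ and the cut distance, and integrate in $\omega$. This proves (a). In the same way, \eqref{psi} gives $\int_{B(x,1)}\psi^q\le C\|V\|^p|B(x,1)|$.

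Finally let $\xi=\rho$. Integrating \eqref{ray} over the directions whose cut distance exceeds $r$, we get, for almost every $r$,
\[
r\frac d{dr}|B(x,r)|\le n|B(x,r)|+r\int_{B(x,r)}\psi .
\]
By H\"older's inequality, the locally absolutely continuous function $Y(r)=(r^{-n}|B(x,r)|)^{1/q}$ therefore satisfies $Y'(r)\le Cr^{-n/q}\|V\|^{1/2}Y(1)$ on $(0,1)$. Since $n<q$, it follows that
\[
Y(r)\le Y(s)+\epsilon Y(1)\quad\text{for }0<s\le r\le1,\qquad\text{where }\epsilon=C\|V\|^{1/2}.
\]
If $\epsilon<1$, the case $r=1$ gives $Y(1)\le Y(s)/(1-\epsilon)$, and hence $Y(r)\le Y(s)/(1-\epsilon)$. Choosing $\kappa_0$ so that $(1-\epsilon)^{-q}\le2$ proves (b).
\end{proof}

From now on we assume $\|V\|\le\kappa\le\kappa_0$. Given $x$ and $R>0$, take a maximal set of points $x_i\in B(x,R)$ with mutual distances at least $\frac12$. The balls $B(x_i,1)$ cover $B(x,R+\frac12)$, while the balls $B(x_i,\frac14)$ are disjoint and lie in $B(x,R+\frac14)$. So \eqref{doubling} yields, for every function $\varphi$,
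\begin{equation}\label{cover}
\int_{B(x,R+\frac12)}|\varphi|^p\le\|\varphi\|^p\sum_i|B(x_i,1)|\le2\cdot4^n\,\|\varphi\|^p\,|B(x,R+\tfrac14)| .
\end{equation}
Taking $\varphi=1$ and iterating, we obtain
\begin{equation}\label{growth}
|B(x,R)|\le e^{CR}|B(x,1)|\qquad\text{for all }R>0.
\end{equation}

The gradient term in \eqref{hardy} is controlled by two integrations by parts.

\begin{lemma}\label{lem bochner}
If $w\in C^\infty(\M)$, $|w|\le1$ and $|\Delta w|\le r^{-2}$, then for all $x\in\M$,
\[
\int_{B(x,r)}|\nabla w|^q\le C\int_{B(x,2r)}\left(r^{-q}+V^p\right).
\]
\end{lemma}

\begin{proof}
The hypothesis on $\|V\|$ is not used here, so we may rescale to $r=1$. Let $\eta=\min\{1,(2-d(x,\cdot))_+\}$, $v=(1+|\nabla w|^2)^{1/2}$ and $H=|\nabla^2w|$. Then $\eta\le1\le v$ and $|\nabla v|\le H$. Set
\[
E=\int(\eta v)^q,\qquad I=\int\eta^qv^{q-4}H^2 .
\]
Bochner's formula can be written as
\[
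\Div(v\nabla v-\Delta w\,\nabla w)=H^2-(\Delta w)^2+Ric(\nabla w,\nabla w)\ge H^2-(1+V)v^2 .
\]
Multiplying by $\eta^qv^{q-4}$ and integrating by parts gives
\begin{equation}\label{bochner}
\begin{aligned}
\int\eta^qv^{q-4}\left(H^2+(q-4)|\nabla v|^2\right)\le{}&\int(1+V)\eta^qv^{q-2}\\
&+C\int\eta^{q-1}v^{q-3}(1+H).
\end{aligned}
\end{equation}
The bracket on the left is at least $cH^2-C(1+H)$. This is clear if $q\ge4$. If $q<4$, note that the eigenvalues of a trace-free symmetric matrix are at most $\sqrt{(n-1)/n}$ times its norm in absolute value. Hence $|\nabla v|\le\sqrt{(n-1)/n}\,H+1$, and it remains to observe that $(4-q)(n-1)<(4-n)(n-1)\le n$.

Moreover $\eta^{q-1}v^{q-3}H=\eta^{q/2}v^{q/2-2}H\cdot(\eta v)^{q/2-1}$. So \eqref{bochner} and the Cauchy-Schwarz inequality imply
\[
I\le C\int(1+V)(\eta v)^{q-2}.
\]
On the other hand, $v^2=1+|\nabla w|^2$ and $|w|\le1$ give
\[
E=\int\eta^qv^{q-2}-\int w\Div\left(\eta^qv^{q-2}\nabla w\right)\le C\int(\eta v)^{q-1}+C\sqrt{IE}.
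\]
Therefore $E\le C\int(\eta v)^{q-1}+C\int(1+V)(\eta v)^{q-2}$, and Young's inequality yields $E\le C\int_{B(x,2)}(1+V^p)$.
\end{proof}

The next lemma takes the place of the Gaussian upper bound.

\begin{lemma}\label{lem potential}
There are $\mu_0\ge4$ and $C_0>0$, depending only on $n$ and $p$, such that for every $\mu\ge\mu_0$ some $h\in C^\infty(\M)$ satisfies
\[
\mu h-\Delta h\ge V,\qquad 0\le h\le C_0\kappa\mu^{-\beta}.
\]
\end{lemma}

\begin{proof}
Let $W\in C_0^\infty(\M)$ with $0\le W\le V+\kappa$ and $W\not\equiv0$, so that $\|W\|\le2\kappa$. For $\mu>0$ let $h_\mu=(\mu-\Delta)^{-1}W$. This function is smooth and positive, increases with $W$, and is at most $\mu^{-1}\sup W$ (see \cite{Gr}). We show that $h_\mu\le C_0\kappa\mu^{-\beta}$ for $\mu\ge\mu_0$, with constants independent of $W$.

Multiply $\mu h_\mu-\Delta h_\mu=W$ by $h_\mu^{p-1}\eta^2$, where $\eta=\min\{1,(5-4d(x,\cdot))_+\}$. Integration by parts and the Cauchy-Schwarz inequality give
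\[
\mu\int_{B(x,1)}h_\mu^p\le\int_{B(x,\frac54)}\left(Wh_\mu^{p-1}+\frac{16}{p-1}\,h_\mu^p\right).
\]
By H\"older's inequality and \eqref{cover} with $R=\frac34$, this implies $\mu\|h_\mu\|^p\le C\kappa\|h_\mu\|^{p-1}+C\|h_\mu\|^p$. As $\|h_\mu\|$ is finite, there is $\mu_0=\mu_0(n,p)\ge4$ such that
\begin{equation}\label{Lp}
\|h_\mu\|\le C\kappa/\mu\qquad\text{for }\mu\ge\mu_0 .
\end{equation}

Now put
\[
S=\sup_{\mu\ge\mu_0}\ \mu^\beta\sup_{\M}h_\mu ,
\]
which is finite because $\beta<1$. Fix $x\in\M$ and $\mu\ge\mu_0$, and let $r=\mu^{-1/2}\le\frac12$. The function $w=h_\mu-h_{2\mu}$ satisfies $\Delta w=\mu h_\mu-2\mu h_{2\mu}$, in which $W$ no longer appears. Thus $|w|\le S\mu^{-\beta}$ and $|\Delta w|\le2S\mu^{-\beta}r^{-2}$, so \eqref{hardy} and Lemma \ref{lem bochner} apply to $w/(2S\mu^{-\beta})$. For $B=B(x,\theta r)$ with $0<\theta<1$, they give
\[
\int_B|w-w(x)|^q\le C(S\mu^{-\beta})^q(\theta r)^q\int_{B(x,2r)}\left(r^{-q}+V^p\right).
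\]
By \eqref{doubling} we have $|B(x,2r)|\le C\theta^{-n}|B|$ and $|B(x,1)|\le2(\theta r)^{-n}|B|$. Since $\|V\|\le1$ and $r^{-n}\le r^{-q}$, the last integral is at most $C\theta^{-n}r^{-q}|B|$. Hence
\[
\oint_B|w-w(x)|\le C\theta^\beta S\mu^{-\beta}.
\]
Also, by \eqref{Lp},
\[
\oint_Bw\le\oint_Bh_\mu\le\left(2(\theta r)^{-n}\right)^{1/p}\|h_\mu\|\le C\theta^{-n/p}\kappa\mu^{-\beta}.
\]
The sum of these two bounds dominates $w(x)$, and $h_\mu(x)=h_{2\mu}(x)+w(x)$. Multiplying by $\mu^\beta$ and taking the supremum over $x$ and $\mu$, we arrive at
\[
S\le\left(2^{-\beta}+C\theta^\beta\right)S+C\theta^{-n/p}\kappa .
\]
Choose $\theta=\theta(n,p)$ so that $2^{-\beta}+C\theta^\beta<1$. Then $S\le C_0\kappa$.

To finish, pick a smooth $\widetilde V$ with $V\le\widetilde V\le V+\kappa$, and let $W$ increase to $\widetilde V$. The functions $h_\mu$ increase to a distributional solution $h$ of $\mu h-\Delta h=\widetilde V$ with $0\le h\le C_0\kappa\mu^{-\beta}$. It is smooth by elliptic regularity.
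\end{proof}

We can now derive the gradient bound.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\kappa_0$ from Lemma \ref{lem radial} and $C_*=2C_0\mu_0$. Note that $0<\delta<1$, so $a>1$.

\medskip
\noindent{\it step 1. The function $J$.}

\begin{claim}
There is a smooth function $J$ on $\M\times[0,\infty)$ such that
\begin{equation}\label{J}
\Delta J-\pa_tJ-a\frac{|\nabla J|^2}J\ge2VJ,\qquad \uJ(t)\le J\le1 .
\end{equation}
\end{claim}

Let $h$ be given by Lemma \ref{lem potential} with $\mu=\max\{\mu_0,\,[4C_0(a-1)\kappa]^{1/\beta}\}$, and define
\[
w=1+4(a-1)h,\qquad K=4C_0\kappa\mu^{1-\beta},\qquad J=e^{-Kt}\,w^{-\frac1{a-1}} .
\]
Then $1\le w\le2$ and $4\mu h\le K$. The exponent of $w$ is chosen so that the terms containing $|\nabla w|^2$ cancel:
\[
\frac1J\left(\Delta J-\pa_tJ-a\frac{|\nabla J|^2}J\right)=K-\frac{4\Delta h}w\ge K+\frac{4(V-\mu h)}w\ge2V .
\]
Since $\frac{1-\beta}\beta=\frac n{2p-n}$, we have $K\le2C_*\kappa\big(1+[2C_*(a-1)\kappa]^{\frac n{2p-n}}\big)$. Thus $\uJ\le J\le1$, and the claim is proved.

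\medskip
\noindent{\it step 2. The differential inequality.}

Let $f=\ln u$, so that $\pa_tf=\Delta f+|\nabla f|^2$, and put
\[
L=\Delta+2\langle\nabla f,\nabla\,\cdot\,\rangle-\pa_t,\qquad Q=\alpha J|\nabla f|^2-\pa_tf .
\]
We have $L(\pa_tf)=0$ and, by Bochner's formula, $L|\nabla f|^2\ge2|\nabla^2f|^2-2V|\nabla f|^2$. Hence
\[
\begin{aligned}
\alpha^{-1}LQ\ge{}&2J|\nabla^2f|^2+(\Delta J-\pa_tJ-2VJ)|\nabla f|^2\\
&-4|\nabla J||\nabla f||\nabla^2f|-2|\nabla J||\nabla f|^3 .
\end{aligned}
\]
The last two terms are together at least
\[
-\delta J|\nabla^2f|^2-\delta J|\nabla f|^4-\frac5\delta\,\frac{|\nabla J|^2}J\,|\nabla f|^2 .
\]
Using \eqref{J} and $|\nabla^2f|^2\ge(\Delta f)^2/n$, we get
\[
LQ\ge\alpha J\left(\frac{2-\delta}n(\Delta f)^2-\delta|\nabla f|^4\right).
\]
Now $-\Delta f\ge Q+(1-\alpha)|\nabla f|^2$ because $J\le1$, and $\frac{2-\delta}n(1-\alpha)^2=\delta$. So wherever $Q>0$,
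\[
LQ\ge\frac{\alpha(2-\delta)J}n\left(Q^2+2(1-\alpha)Q|\nabla f|^2\right).
\]
Fix $0<\tau<T$, and on $\M\times(\tau,T]$ set
\[
F=Q-\frac1{b(t-\tau)},\qquad\text{where}\quad b=\frac{\alpha(2-\delta)\uJ(T)}n .
\]
Since $J\ge\uJ(T)$ there, it follows that
\begin{equation}\label{F}
LF\ge bF^2+2b(1-\alpha)F|\nabla f|^2\qquad\text{wherever }F>0 .
\end{equation}

\medskip
\noindent{\it step 3. Proof that $F\le0$.}

Fix $O\in\M$ and an integer $N\ge3$ so large that $\frac1{N-1}\le b(1-\alpha)$. Let
\[
\eta=\min\{1,(2-d(O,\cdot)/N)_+\},\qquad\phi=\eta^{N+1},
\]
so that $|\nabla\phi|\le2\eta^N$. Multiply \eqref{F} by $F_+^{N-1}\phi^2$ and integrate by parts over $\M$:
\[
\begin{aligned}
\frac1N\frac d{dt}&\int F_+^N\phi^2+b\int F_+^{N+1}\phi^2+2b(1-\alpha)\int F_+^N|\nabla f|^2\phi^2\\
&\le\int\left(-(N-1)F_+^{N-2}|\nabla F|^2\phi^2+2F_+^{N-1}|\nabla F|\,\phi\,\big(|\nabla\phi|+\phi|\nabla f|\big)\right)\\
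&\le\frac2{N-1}\int F_+^N\left(|\nabla\phi|^2+|\nabla f|^2\phi^2\right).
\end{aligned}
\]
By the choice of $N$, the term with $|\nabla f|^2$ on the right is absorbed on the left. For $t$ close to $\tau$, the function $F$ is negative on the compact support of $\phi$. Integrating over $(\tau,T)$ and writing $G=\eta^2F_+$, we therefore obtain
\[
b\iint G^{N+1}\le\frac8{N-1}\iint G^N .
\]
H\"older's inequality gives
\[
\left(\iint G^{N+1}\right)^{\frac1{N+1}}\le\frac8{b(N-1)}\,\big(T\,|B(O,2N)|\big)^{\frac1{N+1}},
\]
and by \eqref{growth} the right side tends to $0$ as $N\to\infty$. If $F$ were positive somewhere, then $F>\epsilon>0$ on a nonempty bounded open set $U\subset\M\times(\tau,T)$. For large $N$ the left side would then be at least $\epsilon|U|^{1/(N+1)}$, which tends to $\epsilon$. This contradiction shows that $F\le0$.

Taking $t=T$ and letting $\tau\to0$, we find $Q(\cdot,T)\le\frac1{bT}$. Since $J(\cdot,T)\ge\uJ(T)$, this gives \eqref{LY} at time $T$, and $T>0$ is arbitrary.
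\end{proof}

\begin{remark}\label{rmk}
If $k(p,r)\le\kappa\le\kappa_0$ for some $r>0$, then Theorem \ref{main} applied to the metric $r^{-2}g$ gives \eqref{LY} with $\uJ(t/r^2)$ in place of $\uJ(t)$. If $Ric\ge0$, every $\kappa\in(0,\kappa_0]$ is admissible, and letting $\kappa\to0$ and then $\alpha\to1$ in \eqref{LY} recovers the sharp bound \eqref{LY0}.
\end{remark}

\begin{thebibliography}{MMPV}

\bibitem[Ca]{Ca} Carron, G., {\it Geometric inequalities for manifolds with Ricci curvature in the Kato class}, arXiv:1612.03027.

\bibitem[CMT]{CMT} Carron, G.; Mondello, I.; Tewodrose, D., {\it Kato meets Bakry-\'Emery}, arXiv:2305.07428.

\bibitem[DWZ]{DWZ} Dai, X.; Wei, G.; Zhang, Z., {\it Local Sobolev constant estimate for integral Ricci curvature bounds}, arXiv:1601.08191.

\bibitem[Gr]{Gr} Grigor'yan, A., {\it Heat kernel and analysis on manifolds}, AMS/IP Studies in Advanced Mathematics 47, Amer. Math. Soc., 2009.

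\bibitem[LY]{LY} Li, P.; Yau, S.-T., {\it On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem[Lio]{Lio} Lions, P.-L., {\it Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre}, J. Analyse Math. 45 (1985), 234--254.

\bibitem[MMPV]{MMPV} Marini, L.; Meda, S.; Pigola, S.; Veronelli, G., {\it $L^p$ gradient estimates and Calder\'on-Zygmund inequalities under Ricci lower bounds}, arXiv:2207.08545.

\bibitem[MWZ]{MWZ} Meng, C.; Wang, H.; Zhao, W., {\it Hardy type inequalities on closed manifolds via Ricci curvature}, arXiv:1910.02372.

\bibitem[PW]{PW} Petersen, P.; Wei, G., {\it Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. 7 (1997), 1031--1045.

\bibitem[PRS]{PRS} Pigola, S.; Rigoli, M.; Setti, A. G., {\it Volume growth, ``a priori'' estimates, and geometric applications}, Geom. Funct. Anal. 13 (2003), 1302--1328.

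\bibitem[Ro]{Ro} Rose, C., {\it Li-Yau gradient estimate for compact manifolds with negative part of Ricci curvature in the Kato class}, arXiv:1608.04221.

\bibitem[Sa]{Sa} Saloff-Coste, L., {\it Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992), 417--450.

\bibitem[Ta]{Ta} Takegoshi, K., {\it A volume estimate for strong subharmonicity and maximum principle on complete Riemannian manifolds}, Nagoya Math. J. 151 (1998), 25--36.

\bibitem[Zh]{Zh} Zhang, Q. S., {\it A sharp Li-Yau gradient bound on compact manifolds}, arXiv:2110.08933.

\bibitem[ZZ1]{ZZ1} Zhang, Q. S.; Zhu, M., {\it Li-Yau gradient bounds on compact manifolds under nearly optimal curvature conditions}, arXiv:1511.00791.

\bibitem[ZZ2]{ZZ2} Zhang, Q. S.; Zhu, M., {\it Li-Yau gradient bound for collapsing manifolds under integral curvature condition}, arXiv:1607.05951.

\end{thebibliography}
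\end{document}
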